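\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\ld}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Soliton Resolution in Subsonic Cones for the Sixth Order Boussinesq Equation in a Quarter Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
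\maketitle

\begin{abstract}
We study the long-time behavior of solutions of
\[
\begin{cases}
u_{tt}-u_{xx}+u_{xxxx}-u_{xxxxxx}+(u^2)_{xx}=0,\quad x,t\in\R^+,\\
u(x,0)=\varphi(x),\ u_t(x,0)=\psi''(x),\\
u(0,t)=h_1(t),\ u_{xx}(0,t)=h_2(t),\ u_{xxxx}(0,t)=h_3(t).
\end{cases}
\]
For all small initial data of finite energy and all small boundary data in $W^{3,1}(\R^+)$, the solution converges to a sum of separating solitary waves, uniformly in every cone $0\le x\le ct$ with $c<1$. The same holds on the whole line. The data are not assumed to be localized, generic, or close to any configuration of solitary waves.
\end{abstract}

\section{Introduction}

This article concerns the initial-boundary-value problem (IBVP) for the sixth order Boussinesq equation (SOBE),
\begin{equation}\label{sobe}
\begin{cases}
u_{tt}-u_{xx}+\beta u_{xxxx}-u_{xxxxxx}+(u^2)_{xx}=0,\quad x,t\in\R^+,\\
u|_{t=0}=\varphi,\quad u_t|_{t=0}=\psi'',\\
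(u,u_{xx},u_{xxxx})|_{x=0}=\vec h=(h_1,h_2,h_3),
\end{cases}
\end{equation}
with $\beta=1$. The equation goes back to Christov, Maugin and Velarde \cite{CMV}. The boundary data represent a wave maker at the end of a long channel (cf.\ \cite{BPS}).

The local theory is well developed. On the line, Esfahani and Farah \cite{EF} and Esfahani and Wang \cite{EW} proved well-posedness in $H^s$ for $s>-\frac12$ and $s>-\frac34$ respectively. The IBVP was solved by Li, Chen and Zhang \cite{LCZ}, and Li, Chen, Yang and Zhang \cite{LCYZ} reached $s>-\frac34$. These results show that the wave maker determines a wave. They do not say what is seen far down the channel. The expected answer, a train of solitary waves and dispersive radiation, is the soliton resolution conjecture.

For the KdV equation, Eckhaus and Schuur \cite{ES} proved resolution in the region where solitons travel. There are results for the KdV equation in a quarter plane \cite{FI}, the integrable Boussinesq equation \cite{CL} and the Benjamin--Ono equation \cite{GGM}. All of them rest on complete integrability. Without it, the main successes concern energy-critical wave equations \cite{DKM,JL}.

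For non-integrable long wave models with a quadratic nonlinearity, the results known to us are mainly of two kinds. The first is asymptotic stability near one solitary wave or a well separated sum; see \cite{PW,MM,MMT} for KdV-type equations and \cite{MPQ,MaMu,BCDM} for two-way models. The second is decay of small solutions in regions that solitary waves do not visit \cite{MPP}. For the SOBE, orbital stability of solitary waves was studied in \cite{EL}.

Small data do not make the problem perturbative. For any smooth localized $U_0$, the function $\ld^2U_0(\ld x)$ has small energy when $\ld$ is small, while the KdV solution with datum $U_0$ may contain any number of solitons. A small solution may therefore contain arbitrarily many interacting waves on arbitrarily many scales, and the KdV approximation describes each scale only for a finite time.

Linear waves of the SOBE have frequency $(\xi^2+\xi^4+\xi^6)^{1/2}$ and group speed at least $1$. Solitary waves are subsonic. For small $\ka>0$ there is a solitary wave $Q_\ka(x-c(\ka)t)$ with
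\[
c(\ka)=\sqrt{1-\ka^2+\ka^4},\qquad Q_\ka(x)\approx\tfrac32\ka^2\sech^2(\ka x/2);
\]
see Lemma \ref{waves}.

\begin{defi}
A \emph{finite-energy solution} of \eqref{sobe} is a pair $(u,v)\in C([0,\infty);H^2(\R^+)\times L^2(\R^+))$ with initial value $(\varphi,\psi')$ that satisfies
\begin{equation}\label{sys}
u_t=v_x,\qquad v_t=(u-u_{xx}+u_{xxxx}-u^2)_x .
\end{equation}
Smooth time averages of $u$ belong to $H^5(\R^+)$, and the boundary conditions are imposed on these averages.
\end{defi}

\begin{thm}\label{main}
There is $\delta_0>0$ with the following property. Suppose that $\varphi(0)=h_1(0)$ and
\[
\|\varphi\|_{H^2(\R^+)}+\|\psi'\|_{L^2(\R^+)}+\|\vec h\|_{W^{3,1}(\R^+)}\le\delta_0 .
\]
Then \eqref{sobe} has a unique global finite-energy solution. There are an empty, finite or infinite sequence $\ka_1\ge\ka_2\ge\dots>0$ with $\sum\ka_j^3\le C\delta_0^2$, and $C^1$ curves $x_j(t)$ with
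\[
\dot x_j(t)\to c_j:=c(\ka_j),\qquad x_{j+1}(t)-x_j(t)\to\infty,
\]
such that for every $0<c<1$ the remainder
\[
(\tilde u,\tilde v)=(u,v)-\sum_{c_j\le c}(1,-c_j)\,Q_{\ka_j}(x-x_j(t))
\]
satisfies
\begin{equation}\label{res}
\lim_{t\to\infty}\ \sup_{0\le x\le ct}|\tilde u|=0,\qquad
\lim_{T\to\infty}\frac1T\int_0^T\|(\tilde u,\tilde v)(t)\|^2_{H^2\times L^2(0,ct)}\,dt=0 .
\end{equation}
\end{thm}

\begin{thm}\label{line}
The same conclusions hold for the solution of \eqref{sys} on the whole line with any datum of norm at most $\delta_0$ in $H^2(\R)\times L^2(\R)$. By reflection, the solution also resolves into left-going solitary waves in $-ct\le x\le0$.
\end{thm}

In particular there are no small subsonic breathers: a small nonzero solution that is periodic in time in a frame of speed $|c|<1$ is a solitary wave. As in \cite{ES}, the theorems describe the region in which solitary waves travel. We make no claim about the radiation zone $|x|\ge t-o(t)$, about large data, or about $\beta=-1$, and we do not prove that the speeds $c_j$ are distinct.

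We extract the solitary waves one at a time, starting with the slowest. Each extraction has three ingredients.

First, the momentum flux through a fixed point is positive, whichever way the waves cross it. This is the monotonicity used in \cite{Kato,MM,MPP}. It lets us locate the inner edge of the wave train at every scale, and we select essentially the largest scale at which this edge advances. The positivity of $u^2$ then bounds everything behind the edge, independently of the number of waves there. For this we use the test function method \cite{MP}; compare \cite{MuPo}.

Second, at the selected scale the solution is close to a KdV solution that may grow polynomially on one side. We prove that its Lax operator is bounded below, and that the soliton associated with the bottom of the spectrum emerges at the edge. For step-like data this phenomenon was found by Khruslov \cite{Kh}.

Third, a solitary wave at the edge is repelled by whatever lies behind it, regardless of its sign and shape. A disturbance from behind must therefore make the wave larger. We choose the wave as large as possible, so that it is never seriously disturbed.

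Section 2 contains the reduction to the line, the re-scaling and some basic lemmas. The three ingredients occupy Sections 3, 4 and 5. The theorems are proved in Section 6.

\section{Preliminary}

From now on time is the first argument, and $a_\pm=\max(\pm a,0)$.

Let $\chi_j\in C_c^\infty([0,1))$ equal $x^{2j-2}/(2j-2)!$ near $0$, and put $w=\sum h_j(t)\chi_j(x)$. Subtract $(w,-\int_x^\infty w_t)$ from $(u,v)$, then extend the first component oddly and the second evenly. The IBVP becomes equivalent to
\begin{equation}\label{odd}
u_t=v_x,\qquad v_t=(u-u_{xx}+u_{xxxx}-\varsigma u^2)_x+g,\qquad x\in\R .
\end{equation}
Here $\varsigma=\operatorname{sgn}x$, and $g$ is the even extension of $\int_x^\infty w_{tt}+(w-w_{xx}+w_{xxxx}-w^2-2wu)_x$. It is supported in $[-1,1]$, and $\|g\|_{L^2}\le C(1+\|u\|_{H^1})\sum_{i\le2}|\vec h^{(i)}(t)|$. For Theorem \ref{line} we take $\varsigma=1$ and $g=0$.

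The linear part of \eqref{odd} generates a bounded group on $H^2\times L^2$, and the rest is locally Lipschitz on this space. The energy $\int\frac12(v^2+u^2+u_x^2+u_{xx}^2)-\frac13\varsigma u^3$ has derivative $\int vg$. Hence there is a unique global solution, and
\[
\delta:=\sup_{t\ge0}\|(u,v)(t)\|_{H^2\times L^2}\le C\delta_0 .
\]
The function $u$ is uniformly continuous in $(t,x)$. The subtracted pair tends to zero in $H^2\times L^2$, so it suffices to study \eqref{odd}.

We need the following facts on small solitary waves (cf.\ \cite{AT}).

\begin{lem}\label{waves}
For small $\ka>0$, system \eqref{sys} has a solution $(1,-c(\ka))Q_\ka(x-c(\ka)t)$ with $Q_\ka(x)=\ka^2q_\ka(\ka x)$. The function $q_\ka$ is even and $C^1$ in $\ka\ge0$, and $q_0=\frac32\sech^2(y/2)$. Uniformly in $\ka$, for $j\le12$,
\[
|q_\ka^{(j)}|\le Ce^{-|y|},\qquad|\partial_\ka q_\ka^{(j)}|\le Ce^{-0.9|y|},\qquad q_\ka'(y)\ge e^{y}\ \text{ for }y\le-C .
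\]
\end{lem}

\begin{proof}
The profile equation is $q=(1-\partial^2)^{-1}(1-\ka^2-\ka^2\partial^2)^{-1}q^2$. The multiplier is $C^1$ in $\ka$, uniformly on the strip $|\operatorname{Im}\xi|\le0.9$. Work with even $q$ such that $\cosh(0.9y)q\in H^{20}$. The linearization at $(0,q_0)$ is an injective compact perturbation of the identity, so the implicit function theorem applies.

Moreover $q_\ka=\frac12e^{-|\cdot|}*f_\ka$, where $f_\ka$ and its derivatives are $O(e^{-1.8|y|})$. This gives the first bound. It also shows that $e^{-y}q_\ka'(y)$ converges as $y\to-\infty$, uniformly in $\ka$, to a number close to $6$.
\end{proof}

The next lemma is due to Pego and Weinstein \cite{PW}.

\begin{lem}\label{pw}
Let $\cL_0=-\partial_z^2+1-2q_0$ and $0<a<1/\sqrt3$. The operator $\partial_z\cL_0$ generates a $C_0$ semigroup on $L^2(e^{2az}dz)$. Zero is an isolated eigenvalue, and the range of its spectral projection $P$ is spanned by $q_0'$ and $2q_0+zq_0'$. For some $c>0$, $\|e^{t\partial_z\cL_0}(1-P)\|\le Ce^{-ct}$.
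\end{lem}

\subsection{Momentum and walls}

Let $m(t,x)=-\int_{-\infty}^xuv$. In the sense of distributions, $m_t=-J-\int_{-\infty}^xug$, where
\[
J=\tfrac12(u^2+v^2)+\tfrac32u_x^2+\tfrac52u_{xx}^2-\tfrac23\varsigma u^3-\tfrac12(u^2+5u_x^2)_{xx}+\tfrac12(u^2)_{xxxx}.
\]
The term containing $g$ vanishes for $|x|>1$, by parity. Let $\rho>0$ be the kernel of $(1-A_0^2\partial_x^2)^{-3}$, with $A_0$ a large absolute constant, and let $\bar m=\rho*m$. Since $|\rho^{(j)}|\le CA_0^{-j}\rho$ for $j\le4$, we have for $|s|\le\frac9{10}$ and small $\delta$
\begin{equation}\label{mono}
(\partial_t+s\partial_x)\bar m\le-c\,\rho*(u^2+u_x^2+u_{xx}^2+v^2)+g_0(t),\qquad g_0\in L^1(\R^+).
\end{equation}
By uniform continuity of $u$, this has the following consequence:
\begin{equation}\label{quiet}
\text{$|u(t,x)|$ is small whenever $t$ is large and $|\bar m(t+1,x)-\bar m(t,x)|$ is small.}
\end{equation}
By \eqref{mono}, $\bar m(t,0)$ has a limit $\Pi_0$. Join $(t,x)$ by segments to $(t/6,0)$ and $(2t,0)$. This shows that $\bar m\to\Pi_0$ uniformly on $|x|\le3t/4$. Hence
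\begin{equation}\label{core}
u\to0\quad\text{and}\quad m\to\Pi_0\quad\text{uniformly on }|x|\le2t/3 .
\end{equation}

\begin{defi}
A \emph{persistent wave} is a pair of $C^1$ functions $x_*(t)$, $\ka_*(t)$, where $\ka_*$ has a positive limit, with the following properties. Put
\[
(\eta_1,\eta_2)=(u,v)(t,x_*+\cdot)-(1,-c(\ka_*))Q_{\ka_*},\qquad F_*=t^{-2}+\int e^{-\ka_*|x|}\eta_1^2 .
\]
Then $F_*$ and every $\|(\eta_1,\eta_2)\|^2_{H^2\times L^2(-R,R)}$ are integrable at $t=\infty$, and
\[
|\dot\ka_*|+|\dot x_*-c(\ka_*)|^2=O(F_*).
\]
\end{defi}

For a persistent wave, uniform continuity in time gives $\eta_1\to0$ locally uniformly and $\eta_2\rightharpoonup0$. In particular $\dot x_*$ converges.

\begin{defi}
A \emph{wall} is a $C^1$ curve $Y(t)$ with $\lim\dot Y\in[\frac12,1)$, together with a number $\Pi$, such that
\[
\sup_{|x-Y(t)|\le\varpi(t)}|m(t,x)-\Pi|\to0
\]
for some increasing unbounded $\varpi=o(t)$. We also require one of two alternatives. Either $(Y,\Pi)$ is the \emph{initial wall} $(t/2,\Pi_0)$, or the wall \emph{follows} a persistent wave $x_*$, which means that $Y-x_*\to\infty$ and
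\[
\lim_{R\to\infty}\limsup_{t\to\infty}\sup_{x_*+R\le x\le Y}|m-\Pi|=0 .
\]
\end{defi}

Apply \eqref{mono} with $s=0$ until the wall reaches the point $x$. This gives the basic positivity
\begin{equation}\label{pos}
\bar m(t,x)\ge\Pi-o(1)\quad\text{uniformly for }x\ge Y(t)-\tfrac34\varpi(t).
\end{equation}
The theorems will follow by iterating the next statement.

\begin{pro}\label{step}
If $\delta$ is below an absolute constant, then for every wall one of the following holds.
\begin{itemize}
\item[(i)] For every $c<1$, $\bar m\to\Pi$ uniformly on $Y(t)\le x\le ct$.
\item[(ii)] There is a persistent wave with $x_*-Y\to\infty$ and
$\displaystyle\lim_{R\to\infty}\limsup_{t\to\infty}\sup_{Y\le x\le x_*-R}|\bar m-\Pi|=0$.
\end{itemize}
\end{pro}

\subsection{Re-scaling}

Fix a wall. At the \emph{scale} $\ld>0$ we put $\eps=\ld^2$. We use the time $\ld^3t/2$, still called $t$, and the space variable $y=\ld(t-x)$. The functions $\ld^{-2}u$, $\ld^{-2}(u+v)$, $\ld^{-3}(m-\Pi)$ and $\ld^{-3}(\bar m-\Pi)$ are called $u$, $\ell$, $\mu$ and $\bar\mu$. Then
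\begin{equation}\label{resc}
\eps u_t=-2\ell_y,\qquad r_t+(u_{yy}-\eps u_{yyyy}+u^2)_y=0,\qquad r:=u-\ell/2 .
\end{equation}
Also $\mu_y=-p$ and $\mu_t=-K$, where
\[
p=u^2-u\ell,\qquad K=\eps^{-1}\ell^2+3u_y^2+5\eps u_{yy}^2-\tfrac43u^3-(u^2+5\eps u_y^2)_{yy}+\eps(u^2)_{yyyy}.
\]
The energy bound becomes
\begin{equation}\label{triv}
\|u\|_{L^2}^2+\|\ell\|_{L^2}^2+|\mu|\le C\delta^2\eps^{-3/2},\qquad\eps|u|\le C\delta .
\end{equation}
Solitary waves now move toward increasing $y$, which we call \emph{ahead}. The wall becomes a curve $y=W(t)$ with positive limiting speed. We put $W^+=W+\ld\varpi/2$.

\medskip\noindent\textbf{Conventions.} The numbers $\delta$ and $\eps$ are small in terms of the other parameters of each statement. Constants $C,c$ do not depend on the solution, the wall or the scale, whereas $C_*,c_*$ may. All times are late, depending on the solution, the wall, the scale and the parameters. The symbol $o(1)$ refers to $t\to\infty$ with all of these fixed; it is uniform for scales in a compact set.

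The identities above hold where $x>1$. They will only be tested against exponentially decaying weights centered at points $a\le W^+$. The region $x\le1$ then contributes errors of size $C_*e^{-c_*t}$, which we omit.

\medskip
Let $\omega=\pi^{-1}\sech y$ and $\omega_a=\omega(\cdot-a)$. The momentum ahead of $a$ is measured by
\[
M(t,a)=\int\omega_a\mu\,dy,\qquad N(t,a)=\int\omega_a|\bar\mu|\,dy .
\]
Since $\mu=(1-A_0^2\eps\partial_y^2)^3\bar\mu$, we have
\begin{equation}\label{harn}
\Big|\int\chi\mu\Big|\le C\sum_{j\le6}\int|\chi^{(j)}||\bar\mu|,\qquad N(t,a')\le e^{|a-a'|}N(t,a).
\end{equation}
The same formula, \eqref{pos} and the definition of a wall give
\begin{equation}\label{NM}
N\le2M+o(1)\ \text{ for }a\le W^+,\qquad N=o(1)\ \text{ for }|a-W|\le\ld\varpi/2 .
\end{equation}
Finally, let $N'$ be the function $N$ at the scale $\Gamma\ld$, $\Gamma\ge1$, written in the variables of the scale $\ld$. Then
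\begin{equation}\label{change}
N'\le\Gamma^{-2}N,\qquad N\le C\Gamma^3\,\omega*N' .
\end{equation}

\section{Nonlinear estimates}

\subsection{Momentum estimates}

The density $p$ has no sign, but it still controls the cubic term. Put $\varrho_a=\sech4(y-a)$, $\fm(a)=\int\varrho_au^2$ and $\fp(a)=\int\varrho_ap$. Note that $\fm\le2\fp+\int\varrho_a\ell^2$.

\begin{lem}\label{cubic}
Let $\theta>0$. If $u\in H^1$, $\ell\in L^2$ and $\eps^{3/2}\|u\|_{L^2}^2$ is small in terms of $\theta$, then
\[
\int_a^{a+1}|u|^3\le\theta\int\varrho_a(u^2+u_y^2+\eps^{-1}\ell^2)+C_\theta\,\fm(a)^{5/3}\,\mathbf 1_{\{\fm(a)\le4\fp(a)\}} .
\]
\end{lem}

\begin{proof}
The left side is at most
\[
C\fm^{5/4}\Big(\int\varrho_a(u^2+u_y^2)\Big)^{1/4}\le\theta\int\varrho_a(u^2+u_y^2)+C_\theta\fm^{5/3}.
\]
If $\fm>4\fp$, then $\fm\le2\int\varrho_a\ell^2$, while $\eps\fm^{2/3}$ is small by assumption.
\end{proof}

Let $\phi$ be $\omega_a$, or a function comparable to $\sech(y/2)$ whose first four derivatives are $O(\phi)$. Since $|\fp|\le CN$ by \eqref{harn}, the identity $\mu_t=-K$ and Lemma \ref{cubic} give
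\begin{equation}\label{base}
\frac d{dt}\int\phi\mu+\frac12\int\phi(\eps^{-1}\ell^2+u_y^2)\le C\int\phi u^2+C\int\phi\min(\fm,N)^{5/3}.
\end{equation}
Write $D(t,a)=\frac12\int\omega_a(\eps^{-1}\ell^2+u_y^2)$ and $G(t,a)=1+\int e^{-|y-a|/3}u^2$.

\begin{lem}\label{ineq}
There is an absolute constant $C_0\ge8$ such that, for $a\le W^+$ and $H\ge1$,
\begin{gather}
M_t+D\le C(1+M)^{2/3}G,\label{i}\\
M_t+sM_a\le C\int_{\{N>3H\}}\omega_aN^{5/3}\qquad\text{if }\tfrac14C_0H^{2/3}\le s\le\eps^{-1},\label{ii}\\
\tfrac12\int\omega_au^2\le-\eps M_t-2M_a,\qquad\eps M_t-M_a\le C\int\omega_au^2.\label{iii}
\end{gather}
\end{lem}

\begin{proof}
For \eqref{i}, use $\min(\fm,N)^{5/3}\le N^{2/3}\fm$ in \eqref{base}, and then \eqref{harn} and \eqref{NM}. For \eqref{ii}, add $sM_a\le\frac s2\int\omega_a(\ell^2-u^2)$ to \eqref{base}. For \eqref{iii}, use the formula for $K$ and \eqref{triv}, together with $\ell^2+2p\ge u^2$ and $\ell^2-p\ge-\frac54u^2$.
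\end{proof}

The next lemma says that a bound ahead of a point controls the solution behind it.

\begin{lem}\label{growth}
Let $I$ be a bounded time interval, and let $a\le W$ at some time in $I$. Suppose that $M\le H$ for $t\in I$ and $a\le y\le W(t)$. Let $I'$ be a compact interval in the interior of $I$. Then for $R\ge1$,
\[
\int_{I'}\int_{a-R}^au^2\le CR^3,\qquad\sup_{I'}N(t,a-R)+\int_{I'}D(t,a-R)\,dt\le CR^9 .
\]
Moreover $\sup_{I'}N(t,a-R')\le CR^6$ for some $R'\in[R,2R]$. The constant depends only on $H$, $|I|$ and $\operatorname{dist}(I',\partial I)$.
\end{lem}

\begin{proof}
Take $a=0$. We shrink the time interval slightly at each step. By the first inequality in \eqref{iii}, $\iint u^2\le C$ over every space interval of length at most $1/\eps$ between $0$ and $W^+$.

For $R\ge c/\eps$, \eqref{triv} gives $\int u^2+N\le CR^{3/2}$. So let $R\le c/\eps$. Eliminating $\ell$ from \eqref{resc} yields
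\[
u_{ty}+\tfrac\eps4u_{tt}+(u_{yy}-\eps u_{yyyy}+u^2)_{yy}=0 .
\]
Test this with $\theta(t)^4R^2\Psi(y/R)$. Here $\theta$ is a cut-off, and $\Psi$ equals $(y+3)_+^{10}$ for $y\le0$ and vanishes for $y\ge1$. For $y\le0$ and $j\le6$ we have $|\Psi^{(j)}|^2\le C\Psi''$. With $\Theta=\theta^4\Psi''(y/R)$ we get
\[
\iint_{y<0}\Theta u^2\le CR\iint_{y<0}\Theta^{1/2}|u|+C\iint_{0<y<R}(u^2+R|u|)\le\frac12\iint_{y<0}\Theta u^2+CR^3 .
\]
This proves the first estimate for all $R$. Consequently $\int G(t,-R)\,dt\le CR^3$, and $\int G(t,-R')\,dt\le CR^2$ for some $R'\in[R,2R]$.

Integrate the second inequality in \eqref{iii} along the segment from $(t-\eps R,0)$ to $(t,-R)$, and then in $t$. This gives $\int M(t,-R)\,dt\le CR^3$. By \eqref{i}, $\partial_t(1+M)^{1/3}\le CG$. Hence
\[
\sup_t\,(1+M(t,-R))^{1/3}\le CR+C\int G(t,-R)\,dt,
\]
which gives both bounds on $N$. The bound on $D$ now follows from \eqref{i}.
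\end{proof}

\begin{lem}\label{kato}
Let $H,A\ge1$ and $C_0H^{2/3}\le S\le\eps^{-1}$. Let $b\le W^+$ be a function on $[t_0,t_1]$ with $b(t')-b(t)\ge S(t'-t)-A$ for $t<t'$. Suppose that $M\le H$ on $[b(t),W(t)]$, and that $N(t,y)\le A(1+b(t)-y)^9$ for $y\le b(t)$. Then for $R\ge A$ and $b(t_1)+R\le y\le W(t_1)$,
\[
M(t_1,y)\le\sup M(t_0,\cdot)_++C_Ae^{-R}+o(1).
\]
The supremum is over $[\,b(t_0)+R-A+\frac S2(t_1-t_0),\,W(t_0)\,]$, and is zero if this interval is empty. The term $o(1)$ tends to zero as $t_0\to\infty$, uniformly in $t_1$.
\end{lem}

\begin{proof}
Choose $s\in[S/4,S/2]$ at distance at least $1$ from $\lim\dot W$. Follow the line $a(t)=y-s(t_1-t)$ backward until $t=t_0$ or until it meets the wall, where $M=o(1)$. Integrate \eqref{ii} along this segment.

The set $\{N>3H\}$ lies behind $b$ or ahead of $W^+$. Since $a-b\ge R-A+\frac S2(t_1-t)$, the first part contributes at most $C_Ae^{-R}$. The second contributes at most $C_*\int e^{-(W^+-a)}dt=o(1)$, because $W-a\ge0$ is monotone with slope bounded away from zero.
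\end{proof}

\subsection{The KdV limit}

Fix a large number $H_0$, to be chosen in Section 6.

\begin{defi}
A point $(t_0,a)$ is \emph{$H$-clear} if $M\le H$ for $t_0-1\le t\le t_0$ and $a\le y\le W(t)$. A scale is \emph{inactive} if, for every sufficiently late $1$-clear point $(t_0,a)$, we have $M\le H_0$ for $t_0\le t\le t_0+1$ and $a\le y\le W(t)$. Otherwise the scale is \emph{active}.
\end{defi}

By \eqref{triv}, every active scale satisfies $\ld\le C\delta^{2/3}$.

\begin{lem}\label{speed}
Suppose that all scales $\ge2\ld$ are inactive. For $H\ge1$ there is $\Lambda=\Lambda(H_0,H)$ with the following property at the scale $\ld$. If $(t_0,a)$ is $H$-clear, then $M\le\Lambda$ for $t\ge t_0$ and $a+\Lambda(1+t-t_0)\le y\le W(t)$, as long as this interval stays nonempty.
\end{lem}

\begin{proof}
By \eqref{change}, the point is $\frac12$-clear at a dyadic scale $\Gamma\ld$ with $2\le\Gamma\le C(H)$. Work at that scale. We claim that $(t_j,a_j)=(t_0+j/2,\,a+jR)$ is $1$-clear if $R=R(H_0)$ is large.

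Assume this for $j\le i$. Inactivity gives $M\le H_0$ ahead of $a_j$ for $|t-t_j|\le1$. By Lemma \ref{growth}, the function equal to $a_j$ on $(t_j,t_{j+1}]$ satisfies the hypotheses of Lemma \ref{kato}, with $A$ and $S$ depending only on $H_0$. Hence $M\le\frac12+C_Ae^{-R}+o(1)\le1$ ahead of $a_{i+1}$ up to the time $t_{i+1}$. This proves the claim. We return to the scale $\ld$ by \eqref{change} and Lemma \ref{growth}.
\end{proof}

\begin{defi}
A solution $U\in C_tL^2_{loc}\cap L^2_{t,loc}H^1_{loc}$ of
\begin{equation}\label{kdv}
U_t+(U_{yy}+U^2)_y=0
\end{equation}
is \emph{tame} if, on compact time intervals, $\sup_t\int_{-R}^\infty U^2$ and $\iint_{|y|<R}U_y^2$ grow at most polynomially in $R$. A \emph{front} is a tame solution together with a locally bounded function $\mu\ge0$ such that
\[
\mu_y=-U^2,\qquad\mu_t\le-3U_y^2+\tfrac43U^3+(U^2)_{yy}.
\]
We take $M=N=\omega*\mu$ to be right-continuous in $t$, and we put $e(t)=\mu(t,+\infty)$.
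\end{defi}

The inequalities \eqref{i}, \eqref{ii} and Lemmas \ref{growth}, \ref{kato} hold for fronts, with $\eps=0$, $\ell=0$, $W=\infty$ and no $o(1)$ terms. The proofs are the same, and \eqref{iii} is trivial. Letting $R\to\infty$ in Lemma \ref{kato} shows that $e$ is nonincreasing.

Consider now solutions $u_n$ with $\delta_n\to0$, each with a wall and with some active scale. Choose an active scale $\ld_n$ such that all scales $\ge2\ld_n$ are inactive, and work at this scale. Choose times $T_n$ as follows. For all parameters bounded by $n$ and all scales in $[\ld_n,n\ld_n]$, times after $T_n-1$ are late enough for Sections 2, 3 and 5, and the terms $o(1)$ there are at most $1/n$.

A sequence $(t_n,a_n)$, defined along a subsequence, is called \emph{admissible} if $t_n\ge T_n$, $W_n(t_n-1)-a_n\to\infty$ and
\begin{equation}\label{adm}
\lim_{R\to\infty}\limsup_{n\to\infty}\ \sup\{M_n(t,y):t-t_n\in[-1,0],\ a_n+R\le y\le W_n(t)\}\le1 .
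\end{equation}
Let $\cT$ be the set of functions $\chi$ with $|\chi^{(j)}(y)|\le e^{-|y|/2}$ for $j\le8$.

\begin{pro}\label{compact}
Translate an admissible sequence to the origin. Along a subsequence, $u_n\to U$ in $L^2_{loc}$, where $U$ is a front on $(-1,\infty)$ with
\begin{equation}\label{bdd}
e\le1,\qquad M(t,\Lambda t+C)\le2 .
\end{equation}
Here $\Lambda$ depends only on $H_0$. On each compact time interval the following hold.
\begin{itemize}
\item[(a)] $N_n(t,a)\le C(1+a_-)^9$ for $a\le W_n^+$, and \eqref{adm} holds with this interval in place of $[-1,0]$.
\item[(b)] If $t_n'\to t'$, then $\limsup M_n(t_n',a)\le M(t'-,a)$, locally uniformly in $a$.
\item[(c)] Pass to the scale $\Gamma\ld_n$, with $\Gamma\ge1$ fixed. Uniformly in $t$, in $\chi\in\cT$ and in bounded $a$,
\[
\int\chi(y-a)(r_n-U)\to0,\qquad\limsup\Big|\int\chi(y-a)\Big(\mu_n-\int_y^\infty U^2\Big)\Big|\le C\Gamma^{-3}.
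\]
The constant in (c) is absolute.
\end{itemize}
\end{pro}

\begin{proof}
For some $R$, the point $(0,R)$ is $2$-clear for all large $n$. Lemmas \ref{speed}, \ref{growth} and \ref{kato} give (a). They also give $M_n\le2$ ahead of a line whose speed depends only on $H_0$.

By Lemma \ref{growth}, $u_n$ is bounded in $L^2_tH^1_{loc}$ and $\ell_n\to0$ in $L^2_{loc}$. By \eqref{resc}, $\partial_tr_n$ is bounded in $L^1_tH^{-5}_{loc}$. Thus the mollifications of $r_n$ in $y$ are precompact in $L^2_{loc}$, and so is $u_n$. The limit solves \eqref{kdv}.

By \eqref{pos} and \eqref{harn}, $\mu_n$ converges in distributions to some $\mu\ge0$, and $\mu_y=-U^2$. The functions $|u_n|^3$ are locally uniformly integrable. Indeed, by Lemma \ref{cubic} the times at which $\fm>4\fp$ contribute an amount tending to zero. At the other times $u_n$ is locally bounded in $L^\infty_tL^2_y\cap L^2_tH^1_y\subset L^6$. The inequality for $\mu_t$ therefore follows by weak lower semicontinuity.

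For $\chi\in C_c^\infty$, the function $\chi U$ solves the Airy equation with a source in $L^2_tH^{-1}_y$ of compact support in $y$. It belongs to $C_tL^2$ by the dual Kato smoothing estimate. So $U$ is a front satisfying \eqref{bdd}.

By the polynomial bounds, $u_n^2\to U^2$ in $L^1(e^{-|y|/4}dy\,dt)$. Then \eqref{resc} shows that the functions $\int\chi r_n$ are equicontinuous in $t$, which gives the first part of (c). Similarly, by \eqref{base}, the derivatives of $\int\phi\mu_n$ are bounded above by a sequence converging in $L^1_t$. Hence all limit points of $\int\phi\mu_n(t_n')$ lie between the one-sided limits of $\int\phi\mu$ at $t'$. This proves (b).

At the scale $\Gamma\ld_n$ we have $\mu=\int_y^RU^2+\mu(t,R)$. The first term is continuous in $t$, and $0\le\mu(t,R)\le C\Gamma^{-3}$ for large $R$. Each $\chi\in\cT$ is a difference of two weights allowed in \eqref{base}. This proves the second part of (c).
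\end{proof}

\section{The limit problem}

For a tame solution put $V=U/3$ and $\cH(t)=-\partial_y^2-V(t)$. Let $k(t)\in[0,\infty]$ be the least number with $\cH(t)\ge-k(t)^2$ on $C_c^\infty$, and let $k(U)=\sup_tk(t)$.

We use standard Sturm--Liouville theory \cite{Te}. In particular, a semibounded $\cH$ is essentially self-adjoint. For $\nu>0$, the solution of $\cH f=-\nu^2f$ that is square integrable at $+\infty$ has a zero if and only if $\nu<k(t)$.

Two elementary facts about this solution will be needed. Put $\gamma=\nu+f_y/f$, so that $V=-\gamma_y+2\nu\gamma-\gamma^2$. The contraction principle, applied to $\gamma=\int_y^\infty e^{2\nu(y-y')}(V+\gamma^2)\,dy'$, shows that
\begin{equation}\label{ric}
\int_z^\infty V^2\le\frac{\nu^3}8\quad\Longrightarrow\quad|\gamma|\le\frac\nu2\text{ on }[z,\infty),\qquad\int_z^\infty\gamma^2\le\nu^{-2}\int_z^\infty V^2 .
\end{equation}
If $f$ has no zero, then
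\begin{equation}\label{ric2}
|\gamma(y)|\le C\Big(1+\nu+\int_{y-1}^{y+1}|V|\Big),
\end{equation}
since otherwise the solution of the Riccati equation would blow up within unit distance.

\begin{lem}\label{lax}
Let $U$ be tame.
\begin{itemize}
\item[(a)] For $\nu^2\in\mathbb C$, every solution of $\cH f=-\nu^2f$ at one time extends to a solution of
\begin{equation}\label{laxp}
f_{yy}=(\nu^2-V)f,\qquad f_t=V_yf-(2V+4\nu^2)f_y,
\end{equation}
with $f$ and $f_y$ continuous. The extension is analytic in $\nu^2$ and preserves Wronskians.
\item[(b)] If $-\nu^2\notin[0,\infty)$, square integrability at $+\infty$ is preserved.
\item[(c)] Let $\nu\ge\max(2,k(U))$, $\Sigma'=\sech(y/3)$ and $\Sigma(-\infty)=0$. Then
\[
\frac d{dt}\int\Sigma(y-20\nu^2t)\gamma^2+c\int\Sigma'(y-20\nu^2t)V^2\le0 .
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $w$ be a continuous function with $w_y=V$ and $w_t=-V_{yy}-3V^2$. For the vector $(f,f_y+wf)$, \eqref{laxp} is a pair of traceless first order systems. The coefficients of the $y$-system are polynomials in $w$. Those of the $t$-system are combinations of $1,V,V^2,V_y$ with such polynomials as factors.

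Mollify $w$. Solve the $t$-system on a line $y=y_0$ on which its coefficients converge in $L^1_t$, and then solve the $y$-system. The defect in the $t$-system vanishes at $y_0$. It solves the $y$-system with a source proportional to the mollification error in $V^2$, and this error tends to zero in $L^1_{loc}$. We may therefore pass to the limit.

(b) Let $\nu$ be real, and let $f_1,f_2$ be real solutions with Wronskian $1$. Then $\vartheta=\arg(f_1+if_2)$ satisfies
\begin{equation}\label{angle}
\vartheta_y=(f_1^2+f_2^2)^{-1},\qquad\vartheta_t=-(2V+4\nu^2)\vartheta_y .
\end{equation}
For large $\nu$, \eqref{ric} shows that $\vartheta_y$ decays exponentially as $y\to\infty$, locally uniformly in $t$. Hence $\vartheta(t,+\infty)$, which determines the decaying solution, is constant. The general case follows by analytic continuation.

(c) By \eqref{laxp}, $\gamma$ solves the Gardner equation $\gamma_t+\gamma_{yyy}=6(\gamma^2-2\nu\gamma)\gamma_y$. As in \cite{MV,BK}, the derivative in question equals
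\[
\int\Sigma'(-3\gamma_y^2-3\gamma^4+8\nu\gamma^3-20\nu^2\gamma^2)+\Sigma'''\gamma^2\le-\int\Sigma'(3\gamma_y^2+\gamma^4+11\nu^2\gamma^2).
\]
The integrations by parts are justified by \eqref{ric} and \eqref{ric2}.
\end{proof}

\begin{lem}\label{apriori}
Let $U$ be a front on $(-1,\infty)$ with $k(U)\le H$ and $M(t,0)\le H$ for $t<0$. Then $M(t,a)\le C(H)(1+a_-)^9$ for $-\frac12\le t\le2$.
\end{lem}

\begin{proof}
Take $\nu=\nu(H)$ large. Lemma \ref{growth}, \eqref{ric} and \eqref{ric2} bound the functional in Lemma \ref{lax}(c) at $t=-\frac34$. Hence $\int_{-3/4}^3G(t,0)\,dt\le C(H)$, and \eqref{i} gives $M(t,0)\le C(H)$ for $t\le3$. Now apply Lemma \ref{growth} again.
\end{proof}

\begin{pro}\label{emerge}
Let $U$ be a front on $(-1,\infty)$ satisfying \eqref{bdd}. Then $k:=k(U)\le\max(2,\frac12\sqrt\Lambda)$. If $k$ exceeds an absolute constant, there are $t_j\to\infty$, $z_j$ and $y_0$ such that
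\[
U(t_j+t,z_j+y)\to6k^2\sech^2k(y-4k^2t-y_0)\quad\text{in }L^2_{loc}(\{t<0\}),
\]
and, for large $R$,
\begin{equation}\label{far}
\limsup_{j\to\infty}\ \sup_{t_j-4\le t\le t_j}M(t,z_j+R)\le1+Ce^{-R}.
\end{equation}
\end{pro}

\begin{proof}
Take any time at which $k(t)>2$, and call it $0$. Let $z(t)=\inf\{a:M(t,a)\le2\}\le\Lambda t+C$. Then \eqref{ric} applies on $[z(t),\infty)$ for every $\nu\ge2$. Let $f=f_\nu$ be the solution of \eqref{laxp} that decays at $+\infty$ and has $f(0,z(0))=1$. We claim that, locally uniformly in $\nu\ge2$,
\begin{equation}\label{jost}
\log f(t,y)=4\nu^3t-\nu y+O\big(\sqrt{1+t+|y|}\big)\qquad\text{for }t\ge0,\ y\ge z(t).
\end{equation}
The dependence on $y$ follows from \eqref{ric} and the Cauchy--Schwarz inequality. For the dependence on $t\in[0,T]$, average
\[
(\log f)_t=V_y-(2V+4\nu^2)(\gamma-\nu)
\]
against a smooth probability density spread over $[2\Lambda T,3\Lambda T]$. The result is $4\nu^3+O(T^{-1/2})$.

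\medskip\noindent\textbf{Step 1. Zeros persist.} Fix $2<\nu_1<\nu_2<k(0)$ and $T>0$. For $\nu\in[\nu_1,\nu_2]$ let $\xi_\nu(t)$ be the largest zero of $f_\nu$. It is continuous on a maximal interval $[0,T_\nu)$, and it tends to $-\infty$ if $T_\nu<\infty$. By Sturm comparison, $T_\nu$ is nonincreasing in $\nu$. By \eqref{angle}, the speed of $\xi_\nu$ inside any space interval is at most $4\nu^2+2\sup|V|$, the supremum being over that interval. From $(f^2)_t=\big(4f_y^2+(2V-8\nu^2)f^2\big)_y$ we get
\begin{equation}\label{norm}
\frac d{dt}\int_{\xi_\nu}^\infty f^2=-4f_y(\xi_\nu)^2\le0 .
\end{equation}
Let $\chi$ increase linearly from $0$ at $y=-R$ to $1$ at $y=0$, and put $f^\sharp=\chi f_\nu\mathbf 1_{y>\xi_\nu}$. For $t<\min(T,T_\nu)$,
\[
\langle(\cH+\nu^2)f^\sharp,f^\sharp\rangle=\int_{\xi_\nu}^\infty\chi'^2f_\nu^2\le CR^{-2}\|f^\sharp\|^2_{L^2}.
\]
Here we used \eqref{norm} and the fact that $\|f^\sharp\|_{L^2}$ is bounded below on $[0,T]\times[\nu_1,\nu_2]$. So for $\nu'=\nu-C'R^{-2}$ we have $\xi_{\nu'}\ge-R$ up to the time $\min(T,T_\nu)$.

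Suppose that $T_{\nu_1}\le T$. Then $\xi_{\nu'}$ crosses $[-2R,-R]$ during $[T_\nu,T_{\nu'})$. There are $cR^2$ such disjoint time intervals, so
\[
cR^3\le C+C\int_0^T\|V\|_{L^\infty(-2R,-R)}\,dt .
\]
On the other hand, consider the region $[0,T]\times[-3R,0]$. Lemma \ref{growth} and the monotonicity of $\mu$ in $y$ give $\iint U^2\le CR^3$ and $M\le CR^6$ there. Integrating \eqref{i} in $t$ and $a$ gives $\iint U_y^2\le CR^7$. The last integral is therefore $O(R^{5/2})$, which is a contradiction for large $R$.

Thus $k(t)\ge k(0)$, and \eqref{norm} holds for all $t\ge0$ when $2<\nu<k(0)$. Comparing \eqref{norm} with \eqref{jost} gives
\begin{equation}\label{fast}
\liminf_{t\to\infty}z(t)/t\ge4k(0)^2 .
\end{equation}
This proves the bound on $k(U)$.

\medskip\noindent\textbf{Step 2. The spectral measure.} Let $\nu\ge k+2$. Apply $\cH\ge-k^2$ to $f$ multiplied by a piecewise linear cut-off. This gives $4h^2\int_y^\infty f^2\le\int_{y-h}^yf^2$ for all $h>0$. Taking $h=1$ shows that $\int_y^\infty f^2$ grows exponentially as $y\to-\infty$. Taking $h=|y|^{-C}$ and using \eqref{ric2}, we see that $f$ does too, locally uniformly in $t$.

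Since $(f^{-2})_t=-((2V+4\nu^2)f^{-2})_y$, the function $f\int_{-\infty}^yf^{-2}$ solves \eqref{laxp}. It is the solution that is square integrable at $-\infty$. By analytic continuation, \eqref{laxp} preserves square integrability at $-\infty$ for all $E=-\nu^2\notin[-k^2,\infty)$.

Let $\tilde f$ solve \eqref{laxp} with $\tilde f=0$ and $\tilde f_y=1$ at $(0,z(0))$. Let $\mathfrak g(E)$ be the diagonal Green function of $\cH(0)$ at $z(0)$. Then the Green function of $\cH(t)$ is
\[
f(t,y)\big(\tilde f(t,y')+\mathfrak g(E)f(t,y')\big),\qquad y'\le y .
\]
Both $f$ and $\tilde f$ are real and analytic for $E<-4$. By Stone's formula there is a measure $\sigma_0$, independent of $t$, such that for $\chi\in C_c^\infty$ and intervals $I\subset(-\infty,-4)$,
\begin{equation}\label{spec}
\langle\chi,\mathbf 1_I(\cH(t))\chi\rangle=\int_I\Big|\int\chi f(t,y)\,dy\Big|^2d\sigma_0(E).
\end{equation}
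In particular $k(t)=k(0)=k$ for $t\ge0$.

\medskip\noindent\textbf{Step 3. A limit at the edge.} By \eqref{fast}, the function $Z(t)=\sup_{0\le t'\le t}(z(t')-k^2t')$ is unbounded, and $Z(t)\le\Lambda t+C$. So there are infinitely many integers $i$ with $Z(i)>Z(i-1)$ and $Z(i+1)\le Z(i)+2\Lambda$. We obtain times $t_j\to\infty$ such that, with $z_j=z(t_j)$,
\[
z(t)\le b_j(t):=z_j+k^2(t-t_j)+C\qquad\text{for }0\le t\le t_j+1 .
\]
If $k^2\ge2C_0$, then Lemmas \ref{growth} and \ref{kato} apply along $b_j$. For $T\le t\le t_j$ they give
\[
M(t,b_j(t)+R)\le M(T,b_j(T))+Ce^{-R}.
\]
Since $b_j(T)\to\infty$, the first term on the right tends to $e(T)\le1$. This proves \eqref{far}.

As in Proposition \ref{compact}, a subsequence of $U(t_j+t,z_j+y)$ converges to a tame solution $U_\infty$ for $t<0$. It obeys polynomial bounds relative to the line $y=k^2t$, uniformly in $t$. Since $e$ is nonincreasing, we may subtract $e(t)$ from the last inequality and let $T\to\infty$. We find
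\begin{equation}\label{tail}
\int_{k^2t+R}^\infty U_\infty^2\le Ce^{-R}.
\end{equation}
We have $M(t_j,z_j)=2$. By \eqref{i}, $M(t,z_j)\ge\frac32$ on an interval of fixed length before $t_j$. In view of \eqref{far}, $U_\infty\ne0$.

For $2<\nu<k$, \eqref{jost} and \eqref{fast} give $f_\nu(t_j+t,z_j+y)\to0$, locally uniformly in $\nu$ and $y$. For almost every $t$, the translates of $\cH(t_j+t)$ converge to $\cH_\infty(t)$ in the strong resolvent sense along a subsequence. By \eqref{spec}, the spectrum of $\cH_\infty(t)$ lies in $\{-k^2\}\cup[-4,\infty)$. By continuity this holds for every $t<0$.

\medskip\noindent\textbf{Step 4. The limit is a soliton.} Let $f$ and $\gamma$ now be associated with $U_\infty$ and $\nu=k$. The second Miura transform $\tilde V=\gamma_y+2k\gamma-\gamma^2$ gives another tame solution $3\tilde V$. By \eqref{ric} and \eqref{ric2}, it also satisfies \eqref{tail} and uniform polynomial bounds.

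With $\mathcal A=\partial_y-f_y/f$ we have $\cH_\infty+k^2=\mathcal A^*\mathcal A$ and $-\partial_y^2-\tilde V+k^2=\mathcal A\mathcal A^*$. These operators have the same nonzero spectrum \cite{De}. Also $\mathcal A^*$ is injective, because $1/f\notin L^2$. Therefore $-\partial_y^2-\tilde V\ge-4$.

Apply Lemma \ref{lax}(c) to $3\tilde V$ with $\nu=2$. If $k^2>80$, the functional there tends to zero as $t\to-\infty$. It is nonnegative and nonincreasing, so $\tilde V=0$. Thus at each time either $\gamma=0$ or $\gamma=k-k\tanh k(y-y_0(t))$, and $U_\infty=-6\gamma_y$. Since $U_\infty$ is a nonzero solution of \eqref{kdv}, it is the stated soliton.
\end{proof}

\section{Estimate near a solitary wave}

At the scale $\ld$, the solitary wave with parameter $\ld\ka$ has profile $Q(z)=\ka^2q_{\ld\ka}(\ka z)$ and speed
\[
s=s(\ka)=2\eps^{-1}(1-\mathsf c)=\ka^2+O(\eps),\qquad\mathsf c=c(\ld\ka).
\]
Given $X(t)\le W(t)$ and $\ka(t)$, put $z=y-X(t)$ and
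\[
\eta=u-Q,\qquad\zeta=\ell-\tfrac{\eps s}2Q,\qquad\sigma=r-\tfrac{\eps s}4u-\mathsf cQ=(1-\tfrac{\eps s}4)\eta-\tfrac12\zeta .
\]
We impose the orthogonality conditions
\begin{equation}\label{orth}
\int\sigma Q=\int\sigma Q'=0 .
\end{equation}
Let $p_\eta$ and $K_\eta$ denote $p$ and $K$ with $(\eta,\zeta)$ in place of $(u,\ell)$. Then $p=\mathsf cQ^2+2Q\sigma+p_\eta$. So $\mu_\eta:=\mu-\int_z^\infty(\mathsf cQ^2+2Q\sigma)$ satisfies $\partial_z\mu_\eta=-p_\eta$. We measure the distance to the solitary wave by
\[
\cN=|\ka-1|+\sup_{\chi\in\cT}\Big|\int\chi\sigma\Big|+\sup_{\chi\in\cT}\ \sup_{a\le W-X}e^{-a_-/10}\Big|\int\chi(z-a)\mu_\eta\Big| .
\]
A bound on $\cN$ allows large waves far behind $X$. For a large number $B$, define $\Phi$ by
\[
\Phi'(z)=e^{11z/10}(1+e^{z-B})^{-21/10},\qquad\Phi(-\infty)=0 .
\]
With $\phi(z)=\Phi(\ka z)$, put
\[
\cV=\int\phi'\mu_\eta,\qquad\cD=\int\phi'(\eta^2+\eta_z^2+\eps\eta_{zz}^2+\eps^{-1}\zeta^2),\qquad F=t^{-2}+\int e^{-\ka|z|}\eta^2 .
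\]
The term $t^{-2}$ dominates the omitted errors from the region $x\le1$.

\begin{pro}\label{leader}
There are absolute constants $B,T,\alpha,C$ with the following property. Suppose that \eqref{orth} and $\cN\le\alpha$ hold on $[t_0,t_1]$, where $t_1\ge t_0+T$. Then
\begin{equation}\label{mod}
|\dot\ka|\le CF,\qquad|\dot X-s|\le C\big(\min(\cD,F)^{1/2}+F\big),
\end{equation}
and, with $o(1)$ uniform in $t_1$,
\begin{equation}\label{lead}
\cV(t_1)+1-\ka(t_1)+\frac1C\int_{t_0}^{t_1}(\cD+F)\le C\sup_{[t_0,t_0+T]}\cN+o(1).
\end{equation}
\end{pro}

\begin{proof}
Let $d$ be the distance from $X$ to the persistent wave that the wall follows. For the initial wall let $d=W-X$. Since $M(t,X)\ge c$, \eqref{NM} shows that $d\ge W-X\ge\ld\varpi/2$, which is large at late times. Put $\cE=e^{-\ka d}+t^{-2}$. Until the end of Step 3, constants without the subscript $B$ or $*$ do not depend on $B$.

\medskip\noindent\textbf{Step 1. Modulation.} Let $b=\dot X-s$ and $\cL=-\partial_z^2+\eps\partial_z^4+s(1-\frac{\eps s}4)-2Q$, so that $\cL Q'=0$. In the variables $(t,z)$, \eqref{resc} gives
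\begin{equation}\label{sig}
\sigma_t=(\cL\eta-\eta^2)_z+b(\mathsf cQ+\sigma)_z-\dot\ka\big(\partial_\ka(\mathsf cQ)+\tfrac\eps4s'u\big).
\end{equation}
Differentiate \eqref{orth}, using \eqref{triv} and $\int q_0^2=6$. We obtain
\[
\big(9+O(\alpha+\delta+\ld)\big)\dot\ka=\int Q'\eta^2,\qquad|b|\le C(L+F),\qquad L:=\int e^{-\ka|z|}|\eta| .
\]
This proves \eqref{mod}. The key point is that $Q'\ge ce^{\ka z}$ far behind the wave, by Lemma \ref{waves}. Hence, for large $A\le B$,
\begin{equation}\label{force}
\dot\ka\ge cF-C\int_{-A}^A\eta^2-Ce^{-A/3}\cD-Ct^{-2},\qquad L\le C\|\eta\|_{L^2(-A,A)}+Ce^{-A/3}\cD^{1/2}.
\end{equation}

\medskip\noindent\textbf{Step 2. The virial identity.} Up to an additive constant, $\cV$ equals $\int\phi\,p_\eta$. A computation from \eqref{resc} gives
\begin{align*}
\dot\cV={}&-\int\phi'(K_\eta+sp_\eta)+2\int(\phi'Q-\phi Q')\eta^2+b\Big[2\int\phi Q'\sigma-\int\phi'p_\eta\Big]\\
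&+\dot\ka\Big[\int z\Phi'(\ka z)p_\eta-2\int\phi\big(\sigma\partial_\ka Q-\tfrac\eps4s'Q\eta\big)\Big].
\end{align*}
We estimate the four terms in turn.

Let $\tau=\phi''/(2\phi')$, so that $|\tau|\le0.55\ka$. Expanding $\int\phi'(\eta_z+\tau\eta)^2\ge0$ gives $\int\phi'\eta_z^2\ge\int\phi'(\tau^2+\tau')\eta^2$. Since $\phi'''=(4\tau^2+2\tau')\phi'$,
\[
\int\phi'(3\eta_z^2+s\eta^2)-\phi'''\eta^2\ge\int\phi'\big(\eta_z^2+(s-2\tau^2)\eta^2\big)\ge\frac13\int\phi'(\eta_z^2+\eta^2).
\]
So the quadratic part of the first term is at most $-c\cD$.

For its cubic part we apply Lemma \ref{cubic} to $(\eta,\zeta)$. The corresponding $\fp$ satisfies $\fp(a)\le C\alpha e^{a_-/10}$ for $a\le d-C_*$. Up to the wall this follows from $\cN\le\alpha$, and beyond it from the definition of a wall. For $a<0$ we have $\phi'(a)e^{|a|/15}\le Ce^{-\ka|a|}$. Therefore
\[
\int\phi'|\eta|^3\le C\theta\cD+C_\theta\alpha^{2/3}(\cD+F)+C_*\cE .
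\]

In the second term, $|\phi'Q-\phi Q'|\le Ce^{-A/3}\phi'$ for $|z|\ge A$. The first bracket is at most $\min(C\cD^{1/2},C_B\alpha)$ in absolute value. Here we use $\int\phi^2Q'^2/\phi'\le C$ and $|\int\phi'p_\eta|\le\min(C\cD,C_B\alpha)$. The second bracket is at most $C_B(\alpha+\delta+\eps)$.

Combine these bounds with \eqref{force}. Fix $\theta$ small and $A$ large. For every $B\ge A$, and $\alpha$ small in terms of $B$, we get
\begin{equation}\label{lyap}
\frac d{dt}(\cV-\ka)+c_1(\cD+F)\le C_1\int_{-A}^A\eta^2+C_*\cE .
\end{equation}
The inequality stated before Lemma \ref{cubic} also gives
\begin{equation}\label{loc}
\int_{-A}^A\eta^2\le C\cN+C\eps\cD .
\end{equation}

\medskip\noindent\textbf{Step 3. The local term.} We claim that an integer $T$ and the constants $B,\alpha$ can be chosen so that, whenever $[t-T,t]\subset[t_0,t_1]$,
\begin{equation}\label{obs}
\int_{t-1}^t\int_{-A}^A\eta^2\le\frac{c_1}{2C_1T}\,\cI,\qquad\cI:=\int_{t-T}^t(\cD+F).
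\end{equation}
Fix $T$. Suppose that \eqref{obs} fails along a sequence with $B\to\infty$, $C_B(\alpha+\delta+\eps)\to0$ and $C_*\sup\cE\to0$. Translate the time interval to $[0,T]$. By \eqref{lyap} and \eqref{loc}, $\cI\to0$.

The functions $\eta/\sqrt\cI$ are bounded in $L^2_tH^1_{loc}$, and $(\sigma-\eta)/\sqrt\cI\to0$ in $L^2_{loc}$. By \eqref{sig} and \eqref{mod}, $\sigma_t/\sqrt\cI$ is bounded in $L^1_t$ with values in a local negative Sobolev space. So a subsequence of $\eta/\sqrt\cI$ converges strongly in $L^2_{loc}$ to some $\eta^*$. The terms $\eta^2$, $b\sigma$ and $\dot\ka$ disappear in the limit, and
\[
\eta^*_t=\partial_z\cL_0\eta^*+b^*(t)q_0',\qquad\int_0^T\!\!\int e^{11z/10}|\eta^*|^2\le C,\qquad\int\eta^*q_0=\int\eta^*q_0'=0,
\]
with $b^*\in L^2$. Since $\frac{11}{20}<1/\sqrt3$, Lemma \ref{pw} applies.

The function $(1-P)\eta^*$ solves the homogeneous equation, and its weighted norm is at most $C$ at some time in $[0,1]$. The orthogonality conditions bound $P\eta^*$ in terms of $(1-P)\eta^*$. Hence $\int_{T-1}^T\int_{-A}^A|\eta^*|^2\le Ce^{-cT}$. For large $T$ this contradicts the failure of \eqref{obs}.

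Sum \eqref{obs} over $t=t_1,t_1-1,\dots$, and use \eqref{loc} on $[t_0,t_0+T]$. Then \eqref{lyap} gives \eqref{lead} with $C_*\int\cE$ in place of $o(1)$.

\medskip\noindent\textbf{Step 4. The preceding wave.} It remains to show that
\begin{equation}\label{int}
\int_{t_0}^{t_1}e^{-\ka d}\,dt\le o(1)\Big(1+\int_{t_0}^{t_1}F\Big).
\end{equation}
For the initial wall, \eqref{core} gives $d\ge c_*t$, and we are done. Otherwise let $\ka_*$ and $F_*$ belong to the preceding wave, expressed in the present units.

The bound $\cN\le\alpha$ gives $\int\chi p\ge c$ for a fixed bump function $\chi$ centered at $X$. Since $p=u(u-\ell)$, \eqref{triv} implies $\int\chi^2u^2\ge c_*$. Therefore $e^{-\ka_*d}\le C_*F_*$. Moreover,
\[
\dot d=s(\ka_*)-s(\ka)+O\big(C_*(F+F_*)^{1/2}\big).
\]
Put $\iota=(\ka_*-\ka)d$. Then $(\ka d-1)(s(\ka_*)-s(\ka))$ equals $\iota$ times a factor in $[\frac14,C_*]$. It is therefore at least $1-C_*e^{-\iota}$. It follows that
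\[
-\frac d{dt}\big(d\,e^{-\ka d}\big)=\big((\ka d-1)\dot d+\dot\ka d^2\big)e^{-\ka d}\ge\tfrac12e^{-\ka d}-C_*F_*-C_*d^2e^{-\ka d}F .
\]
Since $F_*$ is integrable and $d\ge\ld\varpi/2$, integration gives \eqref{int}.
\end{proof}

\section{Soliton Resolution}

\begin{proof}[Proof of Proposition \ref{step}]
Suppose first that no scale is active. Let $\ld$ be small. By \eqref{NM}, late points at a bounded distance behind the wall are $1$-clear. The wall has speed at least $c_*\ld^{-2}$, so Lemma \ref{speed} applies for all later times. In the original variables it gives
\[
\int_{x-1}^{x+1}|\bar m-\Pi|\le C\ld^2\qquad\text{for }Y(t)\le x\le(1-C\ld^2)t\text{ and large }t .
\]
Since $\bar m$ is Lipschitz and $\ld$ is arbitrary, (i) follows.

We show that (ii) holds if there is an active scale and $\delta$ is small. If not, there is a sequence $u_n$ as in Section 3.2 for which (ii) fails. We derive a contradiction when $H_0$ is a large absolute constant.

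\medskip\noindent\textbf{Step 1. A nearly maximal soliton.} Let $k^*$ be the supremum of $k(U)$ over the limits of all admissible sequences. It is finite by Propositions \ref{compact} and \ref{emerge}.

Since $\ld_n$ is active, there are arbitrarily late $1$-clear points $(t_n,a_n)$ with $M_n(t,a_n)>H_0$ for some $t\in[t_n,t_n+1]$. By \eqref{NM} they can be chosen to form an admissible sequence. Proposition \ref{compact}(b) and Lemma \ref{apriori} bound $H_0$ in terms of $k^*$. Thus $k^*$ is as large as we wish if $H_0$ is large.

Choose a limit $U$ such that $k=k(U)$ satisfies $k^*\le(1+k^{-2})k$, and put $\Gamma=2k$. Let $(t_n,a_n)$ be its admissible sequence, and let $(t_j,z_j)$ be given by Proposition \ref{emerge}. Take $n=n(j)$ sufficiently large. By \eqref{far} and Proposition \ref{compact}(a),(b), the points $(t_n+t_j-2,\,a_n+z_j)$ are admissible. Their limit is the soliton of height $6k^2$ for $-1<t<2$.

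Call $\ld_n$ the \emph{coarse} scale and $\Gamma\ld_n$ the \emph{fine} scale. We work at the fine scale, where this soliton has the profile $q_0$. Let $t_0=t_0(n)$ be the times of the points just constructed.

\medskip\noindent\textbf{Step 2. Passing to the limit in $\cN$ and $\cV$.} Consider any admissible sequence, with limit $U$. Take convergent times and convergent parameters $(X_n,\ka_n)$ with limit $\ka$ near $1$. Let $\eta_\infty=U-\ka^2q_0(\ka z)$ at the limiting time. Then
\begin{gather}
\limsup\Big|\cV_n-\int\phi\,\eta_\infty^2\Big|\le C\Gamma^{-2},\label{limV}\\
\limsup\cN_n\le|\ka-1|+\int e^{-|z|/2}|\eta_\infty|+\sup_ae^{-a_-/10}\!\int e^{-|z-a|/2}\!\int_z^\infty\eta_\infty^2+C\Gamma^{-2}.\label{limN}
\end{gather}
Indeed, bounded values of $a$ are covered by Proposition \ref{compact}(c). Large positive $a$ are covered by part (a) and \eqref{change}. For large negative $a$, the factor $e^{-a_-/10}$ beats the polynomial bound in (a).

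By Proposition \ref{compact}(c) and the implicit function theorem, we can impose \eqref{orth} on $[t_0,t_0+\frac32\Gamma^3]$. By \eqref{limN}, $\cN_n\le C\Gamma^{-2}$ there for large $n$. The decomposition continues, with $X<W$, as long as $\cN_n\le\alpha$. Let $t_1=t_1(n)\le\infty$ be the first time at which $\cN_n=\alpha$. For $t_0+T\le t\le t_1$, Proposition \ref{leader} gives
\begin{equation}\label{boot}
\cV(t)+1-\ka(t)+\frac1C\int_{t_0}^t(\cD+F)\le C\Gamma^{-2}.
\end{equation}

\medskip\noindent\textbf{Step 3. The region ahead stays clear.} By \eqref{mod} and \eqref{boot}, $X$ changes by a bounded amount on unit time intervals, and $X(t')-X(t)\ge\frac12(t'-t)-C$ for $t<t'$. For $t_0+1\le t\le t_1$, the point $(t,X(t)+C)$ is $C$-clear. Lemmas \ref{speed} and \ref{growth} then give $N(t,X+a)\le C(H_0)(1+a_-)^9$.

Now pass to the coarse scale. By \eqref{change} and $\cN_n\le\alpha$, we have $M\le C\alpha\Gamma^3$ on $[X+R_0,W]$ for some $R_0=R_0(H_0,\Gamma)$, with a polynomial bound behind. We may assume that the absolute constant $\alpha$ satisfies $C_0(C\alpha)^{2/3}\le\frac12$. Then Lemma \ref{kato} applies with $b=X+R_0$ and $S=\Gamma^2/2$. Start it a quarter of a coarse time unit after $t_0$, where \eqref{adm} holds by Proposition \ref{compact}(a). It shows that the points $(t_1,X(t_1))$ form an admissible sequence if the times $t_1$ are finite.

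\medskip\noindent\textbf{Step 4. The wave persists.} Suppose that $t_1<\infty$ for infinitely many $n$. Let $U$ be a limit at the points $(t_1,X(t_1))$, and return to the fine scale. Let $\ka$ and $\eta_\infty$ be as in Step 2, at the time $t_1$.

The function $f=\sech(\ka z/2)$ is the ground state of $-\partial_z^2-\frac13\ka^2q_0(\ka z)$, with eigenvalue $-\ka^2/4$. By \eqref{orth}, $\int\eta_\infty f^2=0$. So $f$ has the same Rayleigh quotient for $-\partial_z^2-U/3$. The definition of $k^*$ now gives
\[
\ka\le2k^*/\Gamma\le1+4\Gamma^{-2}.
\]
Together with \eqref{boot} and \eqref{limV}, this yields
\[
|\ka-1|+\int\phi\,\eta_\infty^2\le C\Gamma^{-2}.
\]
At the fine scale $k(U)\le1$, and $M(t,C)\le C$ for $-1<t<0$. Hence Lemma \ref{apriori} applies with an absolute constant, and
\[
\int_{-R}^\infty\eta_\infty^2\le C\min\big(\Gamma^{-2}e^{2R},(1+R)^9\big)\qquad\text{for }R\ge0 .
\]
Therefore the right side of \eqref{limN} tends to zero as $\Gamma\to\infty$. For large $H_0$ this contradicts $\cN_n(t_1)=\alpha$.

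So $t_1=\infty$ for some $n$, which we fix. By \eqref{boot}, $\cD+F$ is integrable, and by \eqref{mod} the pair $(X,\ka)$ defines a persistent wave. Apply Lemma \ref{kato} as in Step 3, letting first the final time and then the initial time tend to infinity. We obtain
\[
\limsup_{t\to\infty}\sup_{X+R\le y\le W}N\le C_*e^{-R}
\]
at the coarse scale. Since $\bar m$ is Lipschitz, (ii) holds for $u_n$. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{line}]
We use the original variables. Start with the initial wall $(Y_0,\Pi_0)$. Suppose that alternative (ii) holds for $(Y_{j-1},\Pi_{j-1})$. It gives a persistent wave $x_j$ with limiting parameter $\ka_j$ and speed $c_j$. Locally uniformly in $a$,
\[
m(t,x_j(t)+a)\to\Pi_{j-1}+c_j\int_{-\infty}^aQ_{\ka_j}^2 .
\]
The convergence is uniform on $|a|\le3\varpi(t)$ if $\varpi\to\infty$ slowly enough, and we may take $\dot\varpi\to0$. Then $Y_j=x_j+2\varpi$ and $\Pi_j=\Pi_{j-1}+c_j\int Q_{\ka_j}^2$ define a wall that follows $x_j$, and we iterate.

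By construction $x_{j+1}-x_j\to\infty$, so $\ka_{j+1}\le\ka_j$. Since $|m|\le\delta^2$, we have $\sum\ka_j^3\le C\delta^2$. Hence either alternative (i) occurs after finitely many steps, or $c_j\to1$.

Fix $c<1$ and a large $R$. The cone $0\le x\le ct$ is covered by finitely many strips $|x-x_j(t)|\le R$ and the gaps next to them. In each gap $\bar m$ is eventually within $\theta(R)$ of a constant, where $\theta(R)\to0$ as $R\to\infty$. By \eqref{quiet}, $u$ is uniformly small there. In each strip $u-Q_{\ka_j}(\cdot-x_j)\to0$ uniformly. This proves the first limit in \eqref{res}.

In the strips, the second limit follows from the definition of a persistent wave. For large $x$, the line with fixed $x$ meets a gap in a time interval. By \eqref{mono}, the integral of $\rho*(u^2+u_x^2+u_{xx}^2+v^2)$ over this interval is at most $C\theta(R)$, up to a term that vanishes as $x\to\infty$. For the remaining $x$ it is bounded. Integrating over $0\le x\le T$, we see that the gaps contribute at most $(C\theta(R)+o(1))T$. Letting $T\to\infty$ and then $R\to\infty$ completes the proof.
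\end{proof}

\end{document}
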